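\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Worst-case data, fragmentation and symmetrization in the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the best constants in the $L^1$--$L^q$ smoothing effect for the equation $\partial_tu+(-\Delta)^s(u^m)=0$ in $\R^N$, with $0<s<1$ and $m>1$. For the classical porous medium equation, these constants are given by the Barenblatt solution, which starts from a Dirac mass. The work of V\'azquez and Volzone left open whether this remains true for fractional diffusion. We first show that the answer is negative for all $N$, $s$, $m$ and all $1<q\le\infty$. In fact, one bounded datum of the same mass produces a solution that is strictly more concentrated than the Barenblatt solution on every centred ball. Secondly, we prove that the best constants are attained, and that every extremal solution starts from a compactly supported function of $L^m(\R^N)$. We also find the exact behaviour of the $L^1$--$L^\infty$ constant as $m\to+\infty$. Finally, we construct finely fragmented sets for which Schwarz symmetrization of the initial datum lowers all the $L^q$ norms, $1<q\le\infty$, of the solution at a prescribed time.
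\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec1}

The subject of this article is the sharp form of the decay estimates for the fractional porous medium equation
\begin{equation}\label{eq:PDE}
\partial_tu+L(u^m)=0,\qquad t>0,\ x\in\R^N,
\end{equation}
where $N\ge1$, $0<s<1$, $m>1$ and
\begin{equation}\label{eq:L}
L\varphi(x):=(-\Delta)^s\varphi(x)=\frac{c_{N,s}}2\int_{\R^N}\frac{2\varphi(x)-\varphi(x+h)-\varphi(x-h)}{|h|^{N+2s}}\,dh .
\end{equation}
Each nonnegative $f\in L^1(\R^N)$ is the initial datum of a unique weak solution $S_tf$, see~\cite{PQRV}. In order to allow for singular data, we call a \emph{solution} any nonnegative function $u$ on $(0,+\infty)\times\R^N$ such that $u(\tau):=u(\tau,\cdot)$ is integrable and $u(\tau+t)=S_tu(\tau)$ for all $\tau,t>0$. Its mass $M=\int u(t)$ does not depend on $t$. We write $B_r$ for the ball of radius $r$ centred at $0$, and we set
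\[
\beta:=\frac1{N(m-1)+2s},\qquad\alpha:=N\beta,\qquad\sigma:=2s\beta=1-\alpha(m-1)\in(0,1).
\]
For $1<q\le\infty$, the quantity
\[
K_q:=\sup\big\{\|S_1f\|_q:\ f\ge0,\ \|f\|_1=1\big\}
\]
is finite~\cite{PQRV}. The equation is invariant under the scalings
\begin{equation}\label{eq:scaling}
u(t,x)\mapsto A\,u(A^{m-1}\ell^{2s}t,\ell x),\qquad A,\ell>0 .
\end{equation}
Hence $K_q$ is the best constant in the smoothing effect
\begin{equation}\label{eq:smooth}
\|u(t)\|_q\le K_q\,M^{\gamma_q}\,t^{-\alpha_q},\qquad\gamma_q:=\sigma+\frac{1-\sigma}q\in(0,1),\qquad\alpha_q:=\alpha\Big(1-\frac1q\Big),
\end{equation}
which holds for all solutions. We ask which data are the worst ones in~\eqref{eq:smooth}. The natural candidate is the Dirac mass, whose evolution is described by the following result.

\begin{theorem}[V\'azquez \cite{VazB}]\label{thm:Vaz}
There is a unique solution $U$ with initial trace $\delta_0$, called the Barenblatt solution. It has the form $U(t,x)=t^{-\alpha}F(t^{-\beta}x)$, where $F$ is continuous, radial, nonincreasing, has integral $1$, and satisfies
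\begin{equation}\label{eq:tail}
c\,\omega\le F\le C\,\omega,\qquad\omega(x):=(1+|x|^2)^{-(N+2s)/2},
\end{equation}
for some positive constants $c$ and $C$. If $f\ge0$ and $\|f\|_1=1$, then $\|S_tf-U(t)\|_1\to0$ as $t\to+\infty$.
\end{theorem}

In particular, $K_q\ge\|F\|_q$. For the classical equation ($s=1$), equality holds~\cite{Vaz82,Vaz06}. The reason is the mass concentration principle: if $g^*$ denotes the Schwarz rearrangement of $g$, then the solutions issued from $f$ and $f^*$ satisfy
\begin{equation}\label{eq:conc}
\int_{B_r}(S_tf)^*\le\int_{B_r}S_t(f^*)\quad\text{for all }r,t>0,
\end{equation}
and more concentrated radial data give more concentrated solutions. A consequence of~\eqref{eq:conc} is the comparison of norms
\begin{equation}\label{eq:norms}
\|S_tf\|_q\le\|S_t(f^*)\|_q .
\end{equation}

V\'azquez and Volzone~\cite{VV1,VV2} carried this programme over to fractional diffusion. In~\cite{VV2}, the best constants are identified with those of the Barenblatt solution in the range $(N-2s)_+/N<m\le1$, which we neither treat nor use. For $m>1$, they discovered in~\cite{VV1} that the ordering of concentrations is not preserved, and pointed out that the Barenblatt solution can then no longer be used as a worst case. This removes the method of proof, but it does not decide the conclusion, since a loss of ordering on large balls is compatible with inequalities between norms. The closest result we know of concerns the limit $m\to+\infty$. V\'azquez~\cite{VazM} showed that $F$ then converges to a mesa with a tail, and derived a second counter-example to the comparison of concentrations. This points to $K_q>\|F\|_q$ when $q$ is finite and $m$ is very large. To our knowledge, the following questions have remained open for general $m>1$.
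\begin{enumerate}
\item[(Q1)] Is $K_q=\|F\|_q$? If not, do worst-case data exist, and can they be singular measures?
\item[(Q2)] Does the comparison of norms~\eqref{eq:norms} hold for some $q\in(1,\infty]$?
\end{enumerate}

We answer both questions in the whole range of parameters. The guiding idea comes from the work of Alfaro, Du, Hamel and Roques~\cite{ADHR} on one-dimensional bistable equations. There, a superlinear absorption destroys a tall and narrow datum, whereas a finely fragmented datum with the same distribution behaves like its local average and survives. Equation~\eqref{eq:PDE} conserves mass and has no reaction term, but we shall see that its long jumps play the role of such an absorption.

\subsection{The Dirac mass is never the worst case}

Our first result says that the ordering expected from the local theory can be completely reversed. We put
\[
\mu(r):=\min\big(r^N,r^{-2s}\big),\qquad r>0 .
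\]

\begin{theorem}\label{thm:rev}
There exist $c_0>0$ and a nonnegative, bounded, compactly supported, radially nonincreasing function $f$ with $\|f\|_1=1$, such that
\begin{equation}\label{eq:rev}
\int_{B_r}S_1f\ \ge\ \int_{B_r}U(1)+c_0\,\mu(r)\quad\text{for all }r>0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:const}
For all $N\ge1$, $0<s<1$, $m>1$ and $1<q\le\infty$, one has $K_q>\|F\|_q$.
\end{corollary}

Let us explain the mechanism. A solution concentrated near the origin sends mass beyond a large distance $R$ at a rate of order $R^{-2s}\int u^m$. Seen from the origin, this is an absorption term proportional to $u^m$. Since $\int U^m(t)=t^{\sigma-1}\int F^m$, the Barenblatt solution loses in this way a mass $\eps\approx R^{-2s}\tau^\sigma$ during a short time $\tau$. We stop it at time $\tau$, remove the mass that has escaped, and start again. Three effects then compete at time $1$:
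\begin{enumerate}
\item[-] the removed mass was far away, so the values near the origin drop only by $O(R^{-N-2s}\eps)$;
\item[-] the new solution has less mass, which improves the ratio in~\eqref{eq:smooth} by an amount of order $\eps$;
\item[-] the new solution is younger, which costs $O(\tau)$.
\end{enumerate}
As $\sigma<1$, the second effect dominates. The argument breaks down for $m=1$, where $\sigma=1$, and for $s=1$, where $F$ has no tail.

\subsection{The extremal data}

A solution $u$ of mass $1$ is said to be \emph{$q$-extremal} if $\|u(1)\|_q=K_q$. Although solutions may start from measures, the extremal ones never do.

\begin{theorem}\label{thm:ext}
Let $1<q\le\infty$.
\begin{enumerate}
\item[(i)] There exists a $q$-extremal solution.
\item[(ii)] Every $q$-extremal solution has the form $u(t)=S_tf$, where $f$ is a compactly supported function belonging to $L^m(\R^N)$.
\end{enumerate}
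In particular, the supremum defining $K_q$ is attained.
\end{theorem}

For large $m$, we can also compute the constant, and flat data turn out to be asymptotically the worst ones. Define
\[
T_*:=\frac{\Gamma(N/2)}{4^s\,\Gamma(1+s)\,\Gamma(N/2+s)}\,|B_1|^{-2s/N}.
\]

\begin{theorem}\label{thm:large}
For fixed $N$ and $s$, one has $m\,K_\infty^{1/\alpha}\to T_*$ as $m\to+\infty$. The limit is the same if $K_\infty$ is replaced by the best constant in~\eqref{eq:smooth}, with $q=\infty$, among data that are multiples of indicator functions of balls.
\end{theorem}

We do not obtain a closed formula for $K_q$ at finite $m$. We also do not know whether the extremal data are bounded, radial, or unique up to translation.

\subsection{Fragmentation and the failure of the comparison of norms}

The two data compared in Theorem~\ref{thm:rev} are radial and have different distribution functions, so they do not answer (Q2). Following~\cite{ADHR}, we replace the Dirac mass by a tall multiple of the indicator function of a small ball. We then break this ball into many pieces, placed so as to imitate the function $f$. For a set $E$, let $E^*$ be the centred ball with the same measure.

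\begin{theorem}\label{thm:frag}
For every $T>0$, there is a finite union $E$ of disjoint cubes such that $u:=S_T\one_E$ and $v:=S_T\one_{E^*}$ satisfy
\[
\int_{B_r}u^*>\int_{B_r}v\quad\text{for all }r>0,\qquad\text{and}\qquad\|u\|_q>\|v\|_q\quad\text{for all }1<q\le\infty .
\]
\end{theorem}

Thus~\eqref{eq:norms} is false for every $q\in(1,\infty]$, and a single set serves for all these exponents.

\vskip0.3cm
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains estimates on the difference of two solutions, the main one being a pointwise bound that is linear in the removed mass. It also contains two convergence lemmas. Theorems~\ref{thm:rev}, \ref{thm:ext}, \ref{thm:large} and~\ref{thm:frag} are proved in this order in Section~\ref{sec3}.

\section{Preliminary estimates}\label{sec2}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $N$, $s$ and $m$. Besides~\eqref{eq:smooth} and Theorem~\ref{thm:Vaz}, we use the following known facts.
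\begin{enumerate}
\item[(P1)] The maps $S_t$ preserve order and mass, are contractions in $L^1$, and do not increase any $L^q$ norm. The orbits are continuous in $L^1$ for $t\ge0$. If $f$ is bounded, then $u(t)=S_tf$ satisfies $u^m\in L^2(0,T;H^s)$ and solves~\eqref{eq:PDE} in $L^2(0,T;H^{-s})$ for all $T>0$. See~\cite{PQRV}.
\item[(P2)] For each $t_0>0$, the solutions with mass at most $2$ have a common modulus of continuity on $[t_0,+\infty)\times\R^N$. See~\cite{AC,PQRV} and~\cite[Section~4]{VazB}. In particular, $u(t,x)\to0$ as $|x|\to+\infty$ for each $t>0$.
\item[(P3)] Nonzero solutions are positive and classical: $\partial_tu$ and $L(u^m)$ are continuous, and~\eqref{eq:PDE} holds everywhere~\cite{PQRV,VPQR}. They satisfy the B\'enilan--Crandall inequality $(m-1)\,t\,\partial_tu\ge-u$, see~\cite{BC,PQRV}.
\item[(P4)] If $f$ is radially nonincreasing, then so is $S_tf$, see~\cite{VazB}.
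\end{enumerate}
If $u$ has mass at most $2$, then~\eqref{eq:smooth} gives
\begin{equation}\label{eq:rate}
\|u(t)\|_\infty^{m-1}\le C\,t^{\sigma-1},
\end{equation}
which is integrable at $t=0$. Moreover, the weak formulation and a cut-off argument yield
\begin{equation}\label{eq:test}
\frac{d}{dt}\int u(t)\,\varphi=-\int u^m(t)\,L\varphi
\end{equation}
for every smooth $\varphi$ that is bounded together with its derivatives.

We begin with weighted $L^1$ estimates in the spirit of~\cite{BV1}.

\begin{lemma}\label{lem:L1}
Let $f,g\ge0$ have mass at most $1$, and set $w(t):=|S_tf-S_tg|$. For $0\le t\le1$ and $r\ge1$,
\begin{align}
\int w(t)\,\omega&\le C\int w(0)\,\omega,\label{eq:w1}\\
\int_{|x|>2r}w(t)&\le\int_{|x|>r}w(0)+C\,r^{-2s}\,t^\sigma\,\|w(0)\|_1 .\label{eq:w2}
\end{align}
If in addition $f\ge g$, then
\begin{equation}\label{eq:w3}
\int_{|x|>r}w(t)\ge c\int_{|x|>2r}w(0).
\end{equation}
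\end{lemma}

\begin{proof}
Replacing $(f,g)$ by $(\max(f,g),\min(f,g))$ leaves $w(0)$ unchanged and does not decrease $w(t)$. We may therefore assume that $f\ge g$, with masses at most $2$. By~\eqref{eq:rate} and~\eqref{eq:test}, the function $z:=(S_tf)^m-(S_tg)^m$ satisfies
\[
0\le z\le C\,t^{\sigma-1}w,\qquad\frac d{dt}\int w\,\varphi=-\int z\,L\varphi .
\]
Since $|L\omega|\le C\omega$ by~\cite[Lemma~2.1]{BV1}, Gronwall's lemma gives~\eqref{eq:w1}.

Fix a smooth function $\chi$ with $\chi=0$ in $\overline{B_1}$, $0<\chi\le1$ outside $\overline{B_1}$, and $\chi=1$ outside $B_2$. The function $L\chi$ is bounded and continuous, and it is negative in $\overline{B_1}$. Hence $\chi$ has a positive infimum on the closed set $\{L\chi\ge0\}$, and so $L\chi\le C\chi$ in $\R^N$. Thus $\chi_r:=\chi(\cdot/r)$ satisfies $|L\chi_r|\le Cr^{-2s}$ and $L\chi_r\le Cr^{-2s}\chi_r$. It follows that
\[
-C\,t^{\sigma-1}\int w\,\chi_r\ \le\ \frac d{dt}\int w\,\chi_r\ \le\ C\,r^{-2s}\,t^{\sigma-1}\|w(0)\|_1 .
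\]
Integrating these two inequalities gives~\eqref{eq:w3} and~\eqref{eq:w2}.
\end{proof}

We now introduce the truncation on which the paper rests. Let $u$ be a solution of mass $1$. For $R\ge1$ and $0<\tau\le1/4$, define
\begin{equation}\label{eq:trunc}
\eps:=\int_{|x|>R}u(\tau),\qquad\tilde u(t):=S_{t-\tau}\big(u(\tau)\one_{B_R}\big),\qquad w(t):=u(t)-\tilde u(t)\quad(t\ge\tau).
\end{equation}
By (P1) and~\eqref{eq:w1},
\begin{equation}\label{eq:wsmall}
w\ge0,\qquad\int w(t)=\eps,\qquad\int w(t)\,\omega\le C\,\eps\,R^{-N-2s}\quad\text{for }\tau\le t\le1 .
\end{equation}
The next lemma turns the last bound into a pointwise one, without any loss in the power of $\eps$. Its proof adapts the local maximum principle for nonlocal operators, as found for instance in~\cite{CS}.

\begin{lemma}\label{lem:point}
Let $u$ be a solution of mass $1$ and let $\rho\ge1$. There are constants $R_0$ and $C_0$, depending only on $N,s,m,u,\rho$, such that
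\[
w(1,x)\le C_0\,\eps\,R^{-N-2s}\quad\text{for all }|x|\le\rho,\ \ R\ge R_0,\ \ 0<\tau\le1/4 .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $u$ and $\rho$, but not on $R$ or $\tau$. Put $\delta:=\eps R^{-N-2s}$ and $Q:=[1/2,1]\times\overline{B_{2\rho}}$. By (P2), the functions $w$ are equicontinuous on $Q$. Since $\eps\le1$, \eqref{eq:wsmall} shows that $\max_Qw\to0$ as $R\to+\infty$, uniformly in $\tau$. As $u$ is positive, we can choose $R_0$ so that $c\le\tilde u\le u\le C$ in $Q$ when $R\ge R_0$.

Let $z:=u^m-\tilde u^m\ge0$. Since $\partial_t\tilde u=\partial_tu+Lz$ and $\partial_tu$ is bounded in $Q$, we have
\begin{equation}\label{eq:z}
\partial_tz+m\,\tilde u^{m-1}Lz=m\,(u^{m-1}-\tilde u^{m-1})\,\partial_tu\le Cz\quad\text{in }Q .
\end{equation}
Furthermore, $\int z(t)\,\omega\le C\delta$ for $1/2\le t\le1$, by~\eqref{eq:rate} and~\eqref{eq:wsmall}. Set
\[
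\zeta(t,x):=\Big(t-\frac12\Big)\Big(1-\frac{|x|^2}{4\rho^2}\Big),\qquad\kappa:=\max\Big(1,\frac1{2s}\Big),\qquad k:=\kappa N .
\]
We claim that $\max_Q\zeta^kz\le C\delta$. We may assume that this maximum is positive. It is then reached at a point $(t_0,x_0)$ with $t_0>1/2$ and $|x_0|<2\rho$. Let $\zeta_0\le1/2$ and $z_0$ be the values of $\zeta$ and $z$ at this point. There $\partial_t(\zeta^kz)\ge0$, that is, $\partial_tz\ge-kz_0/\zeta_0$. Hence~\eqref{eq:z} gives
\begin{equation}\label{eq:Lup}
Lz(t_0,x_0)\le C\,z_0/\zeta_0 .
\end{equation}

Let $r:=\theta\zeta_0^\kappa$, where $\theta\in(0,1/2]$ is to be chosen. For $|h|\le r$, one has $\zeta(t_0,x_0+h)\ge\zeta_0/2$, and therefore $z(t_0,x_0+h)\le z_0\,\zeta_0^k\,\zeta^{-k}(t_0,x_0+h)$, with equality for $h=0$. Taylor's formula applied to $\zeta^{-k}$ gives
\[
2z_0-z(t_0,x_0+h)-z(t_0,x_0-h)\ge-C\,z_0\,\zeta_0^{-2}\,|h|^2\quad\text{for }|h|\le r .
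\]
For $|h|\ge r$, we use $|h|^{-N-2s}\le Cr^{-N-2s}\omega(x_0+h)$. Splitting the integral~\eqref{eq:L} at $|h|=r$, and recalling that $r\le\theta\zeta_0$, we get
\[
Lz(t_0,x_0)\ge(c-C\theta^2)\,z_0\,r^{-2s}-C\,r^{-N-2s}\,\delta .
\]
On the other hand, $1/\zeta_0\le\zeta_0^{-2s\kappa}=\theta^{2s}r^{-2s}$. Together with~\eqref{eq:Lup}, this yields
\[
\big(c-C\theta^2-C\theta^{2s}\big)\,z_0\le C\,r^{-N}\delta=C\,\theta^{-N}\zeta_0^{-k}\,\delta .
\]
The claim follows by fixing $\theta$ small. Finally, for $t=1$ and $|x|\le\rho$, we have $\zeta\ge3/8$ and $w\le z/u^{m-1}\le Cz$. This proves the lemma.
\end{proof}

The following lemma says that the flow does not see fine oscillations of the initial datum. It replaces the heat kernel estimate used for this purpose in~\cite{ADHR}, and is proved with Oleinik's classical test function.

\begin{lemma}\label{lem:weak}
Let $g_n,g\ge0$ be uniformly bounded functions of mass at most $1$, supported in a fixed ball. If $g_n\rightharpoonup g$ weakly-$*$ in $L^\infty$, then $S_tg_n\to S_tg$ in $L^1$ for every $t>0$.
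\end{lemma}

\begin{proof}
Write $u_n(t):=S_tg_n$, $u(t):=S_tg$, $z_n:=u_n^m-u^m$ and $Z_n(t):=\int_0^tz_n$. By (P1), $u_n(t)-u(t)+LZ_n(t)=g_n-g$ in $H^{-s}$. Testing with $z_n(t)$ and integrating over $(0,T)$, we obtain
\[
\int_0^T\!\!\int(u_n-u)\,z_n+\frac12\,\|L^{1/2}Z_n(T)\|_2^2=\int(g_n-g)\,Z_n(T).
\]
The sequence $Z_n(T)$ is bounded in $L^2$, and the first term is nonnegative. Hence $Z_n(T)$ is bounded in $H^s$, and thus relatively compact in $L^2_{loc}$. The right-hand side therefore tends to $0$. Since $(u_n-u)z_n\ge|u_n-u|^{m+1}$ and $T$ is arbitrary, (P2) implies that $u_n\to u$ locally uniformly in $(0,+\infty)\times\R^N$. The masses converge too, and Scheff\'e's lemma concludes the proof.
\end{proof}

Our last lemma shows that an inequality such as~\eqref{eq:rev} is stable under approximation.

\begin{lemma}\label{lem:stab}
Let $u_n$ and $u$ be solutions of mass $1$ such that $u_n(t)\to u(t)$ in $L^1$ for every $t>0$. Assume that each of them either equals $U$ or starts from an integrable datum supported in a fixed ball. Then
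\[
\sup_{r>0}\ \frac1{\mu(r)}\,\Big|\int_{B_r}\big(u_n(1)-u(1)\big)\Big|\to0\quad\text{as }n\to+\infty .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, or by~\eqref{eq:w2} with $g=0$, there is $\Lambda\ge1$ such that
\[
\int_{|x|>r}(u_n+u)(t)\le\Lambda\,r^{-2s}\,t^\sigma\quad\text{for all }n,\ r\ge\Lambda,\ 0<t<1 .
\]
By (P2), $u_n(1)\to u(1)$ uniformly, which settles the range $r\le2\Lambda$. For $r>2\Lambda$, we use the equality of the masses and apply~\eqref{eq:w2} between the times $t$ and $1$:
\[
\Big|\int_{B_r}\big(u_n(1)-u(1)\big)\Big|\le\int_{|x|>r}|u_n(1)-u(1)|\le C\,r^{-2s}\big(\Lambda\,t^\sigma+\|u_n(t)-u(t)\|_1\big).
\]
It remains to let $n\to+\infty$, and then $t\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec3}

\subsection{Overtaking the Barenblatt solution: proofs of Theorem~\ref{thm:rev} and Corollary~\ref{cor:const}}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
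Let $I(r):=\int_{B_r}F$ and $J(r):=1-I(r)$. By~\eqref{eq:tail},
\begin{equation}\label{eq:IJ}
I(r)\ge c\min(r^N,1)\ \text{ for }r>0,\qquad c\,r^{-2s}\le J(r)\le C\,r^{-2s}\ \text{ for }r\ge1 .
\end{equation}
We apply the truncation~\eqref{eq:trunc} to $u=U$. We shall fix first a small $\eta\in(0,1/2]$, then a large $R\ge1/\eta$, and last a small $\tau$. The constants $c$, $C$, $C_1$, $C_2$ below do not depend on these three parameters. Since $\eps=J(R\tau^{-\beta})$, we have
\begin{equation}\label{eq:eps}
c\,\tau^\sigma R^{-2s}\le\eps\le C\,\tau^\sigma R^{-2s}.
\end{equation}
For fixed $R$, it follows that $\eps\to0$ and $\tau/\eps\to0$ as $\tau\to0$.

At time $1$, the solution $\tilde u$ has mass $1-\eps$ and age $1-\tau$. The Barenblatt solution with this mass and this age is
\[
V(x):=(1-\eps)\,\lambda^NF(\lambda x),\qquad\lambda:=\big((1-\eps)^{m-1}(1-\tau)\big)^{-\beta}>1 .
\]
We take $\tau$ so small, depending on $R$, that
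\begin{equation}\label{eq:lambda}
\lambda-1\le C\eps\le1\qquad\text{and}\qquad(1-\eps)\lambda^N=(1-\eps)^\sigma(1-\tau)^{-\alpha}\le1-\frac{\sigma\eps}2 .
\end{equation}
Since $\tilde u(1)=F-w(1)$, the quantity to be bounded from below is
\[
D(r):=\int_{B_r}\big(\tilde u(1)-V\big)=I(r)-(1-\eps)\,I(\lambda r)-\int_{B_r}w(1).
\]

\smallskip\noindent{\it Step 1: the radii $r\le\eta R$.} As $F$ is nonincreasing, $I(\lambda r)\le\lambda^NI(r)$. By~\eqref{eq:lambda},
\[
D(r)\ge\frac{\sigma\eps}2\,I(r)-\int_{B_r}w(1).
\]
If $r\le1$ and $R\ge R_0$, Lemma~\ref{lem:point} with $\rho=1$ bounds the last integral by $C\eps R^{-N-2s}r^N$. If $1\le r\le\eta R$, then~\eqref{eq:wsmall} bounds it by $C\eps R^{-N-2s}r^{N+2s}$. In both cases, it is at most $C_1\eta^{N+2s}\eps\,I(r)$, by~\eqref{eq:IJ}. We fix $\eta$ such that $C_1\eta^{N+2s}\le\sigma/4$. Then
\begin{equation}\label{eq:D1}
D(r)\ge\frac{\sigma\eps}4\,I(r)\quad\text{for }0<r\le\eta R .
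\end{equation}

\smallskip\noindent{\it Step 2: the radii $r\ge\eta R$.} Since $\int w(1)=\eps$,
\[
D(r)=\int_{|x|>r}w(1)-\big(J(r)-J(\lambda r)\big)-\eps\,J(\lambda r).
\]
By~\eqref{eq:tail} and~\eqref{eq:lambda}, the two subtracted terms add up to at most $C_2\,\eps\,r^{-2s}$. Next, $\max(2r,R)\le r/\eta$. Hence~\eqref{eq:w3}, \eqref{eq:IJ} and~\eqref{eq:eps} give
\[
\int_{|x|>r}w(1)\ge c\,J\big(\max(2r,R)\,\tau^{-\beta}\big)\ge c\,\tau^\sigma\Big(\frac\eta r\Big)^{2s}\ge c\,(\eta R)^{2s}\,\eps\,r^{-2s}.
\]
We fix $R\ge\max(R_0,1/\eta)$ such that $c\,(\eta R)^{2s}\ge C_2+1$, and then $\tau$ such that~\eqref{eq:lambda} holds. We obtain
\begin{equation}\label{eq:D2}
D(r)\ge\eps\,r^{-2s}\quad\text{for }r\ge\eta R .
\end{equation}

\smallskip\noindent{\it Step 3: normalization.} Let $A:=(1-\eps)^{-1}\lambda^{-N}$. The definition of $\lambda$ gives $A^{m-1}\lambda^{-2s}=1-\tau$. By~\eqref{eq:scaling}, the function $A\,\tilde u\big(\tau+(1-\tau)t,x/\lambda\big)$ is therefore equal to $S_tf(x)$, where
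\[
f(x):=A\,U(\tau,x/\lambda)\,\one_{B_{\lambda R}}(x).
\]
This datum is bounded, compactly supported, radially nonincreasing, and has mass $1$. Moreover $AV(x/\lambda)=F(x)$, whence
\[
\int_{B_r}(S_1f-F)=\frac{D(r/\lambda)}{1-\eps}.
\]
Now~\eqref{eq:rev} follows from~\eqref{eq:IJ}, \eqref{eq:D1} and~\eqref{eq:D2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
We prove a slightly more general fact, which will be used again. Let $g$ and $h$ be positive, continuous, bounded and integrable, with $h$ radially nonincreasing. Then, for any $c_0>0$,
\begin{equation}\label{eq:imply}
\int_{B_r}(g-h)\ge c_0\,\mu(r)\ \text{ for all }r>0\quad\Longrightarrow\quad\|g\|_q>\|h\|_q\ \text{ for all }1<q\le\infty .
\end{equation}
Indeed, dividing by $r^N$ and letting $r\to0$ gives $g(0)>h(0)=\|h\|_\infty$. For finite $q$, convexity and Fubini's theorem yield
\[
\int(g^q-h^q)\ge q\int h^{q-1}(g-h)=q\int_0^{h(0)^{q-1}}\Big(\int_{\{h^{q-1}>y\}}(g-h)\Big)dy>0,
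\]
because the level sets are centred balls. The corollary follows by taking $g=S_1f$ and $h=F$.
\end{proof}

\subsection{Existence and nature of the extremals: proof of Theorem~\ref{thm:ext}}

\begin{proof}[Proof of Theorem~\ref{thm:ext}-(i)]
We use a concentration-compactness argument~\cite{Lions}. Let $u_n$ be solutions of mass $1$ with $\|u_n(1)\|_q\to K_q$. After translations, we may assume that $u_n(1,0)=\|u_n(1)\|_\infty$. These numbers are bounded away from $0$, since $\|u_n(1)\|_q\le\|u_n(1)\|_\infty^{1-1/q}$. By~\eqref{eq:rate} and (P2), a subsequence converges locally uniformly in $(0,+\infty)\times\R^N$ to a function $u$ with $u(1,0)>0$.

For each $\tau>0$, Fatou's lemma gives $\int u(\tau)\le1$, and dominated convergence gives $\int|u_n(\tau)-u(\tau)|\,\omega\to0$. By~\eqref{eq:w1}, $u(\tau+t)=S_tu(\tau)$ for $t\le1$, and thus for all $t>0$. So $u$ is a solution, with mass $M\in(0,1]$.

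If $q=\infty$, then $K_\infty=u(1,0)\le K_\infty M^\sigma$. Hence $M=1$ and $u$ is extremal.

Assume now that $q<\infty$. For $0<\tau<1$, set
\[
h_n:=\big(u_n(\tau)-u(\tau)\big)_+,\qquad v_n:=S_{1-\tau}h_n\le u_n(1).
\]
By dominated convergence, $\|h_n\|_1=1-\int\min(u_n(\tau),u(\tau))\to1-M$ and $\int h_n\,\omega\to0$. Thus $v_n\to0$ in $L^1_{loc}$, by~\eqref{eq:w1}. The nonnegative functions $u_n(1)-v_n$ then converge to $u(1)$ in $L^1_{loc}$, and their masses converge to $M$. They therefore converge in $L^1$ and, being uniformly bounded, in $L^q$. Along a subsequence, the Brezis--Lieb lemma~\cite{BL} gives
\[
\|u_n(1)\|_q^q=\|u(1)\|_q^q+\|v_n\|_q^q+o(1).
\]
We apply~\eqref{eq:smooth} to $v_n$, and let $n\to+\infty$ and then $\tau\to0$. This leads to
\[
K_q^q\le\|u(1)\|_q^q+K_q^q\,(1-M)^{q\gamma_q}\le K_q^q\,\big(M^{q\gamma_q}+(1-M)^{q\gamma_q}\big).
\]
Since $q\gamma_q=1+\sigma(q-1)>1$ and $M>0$, we conclude that $M=1$ and $\|u(1)\|_q=K_q$.
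\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}-(ii)]
Let $u$ be $q$-extremal. Constants may now depend on $u$ and $q$.

\smallskip\noindent{\it Step 1: an extremal solution loses mass at a bounded rate.} We claim that, for some $R\ge1$,
\begin{equation}\label{eq:leak}
\int_{|x|>R}u(\tau)\le C\tau\quad\text{for all }0<\tau\le1/4 .
\end{equation}
With the notation~\eqref{eq:trunc}, let us first check that $R$ can be chosen, independently of $\tau$, so that
\begin{equation}\label{eq:loss}
\|\tilde u(1)\|_q\ge\Big(1-\frac{\gamma_q\,\eps}2\Big)K_q .
\end{equation}
If $q=\infty$, this follows from Lemma~\ref{lem:point}, applied in a ball containing a maximum point of $u(1)$. If $q<\infty$, the same lemma and~\eqref{eq:wsmall} give
\[
K_q^q-\|\tilde u(1)\|_q^q\le q\int u(1)^{q-1}w(1)\le q\,\eps\Big(\sup_{|x|>\rho}u(1,x)^{q-1}+C_0\,R^{-N-2s}\int_{B_\rho}u(1)^{q-1}\Big).
\]
Taking first $\rho$ and then $R$ large, we make the right-hand side at most $\gamma_q\,\eps\,K_q^q/2$, and~\eqref{eq:loss} follows. On the other hand, \eqref{eq:smooth} applied to $\tilde u$ yields
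\[
\|\tilde u(1)\|_q\le K_q\,(1-\eps)^{\gamma_q}(1-\tau)^{-\alpha_q}\le K_q\,(1-\gamma_q\,\eps+C\tau).
\]
Comparing with~\eqref{eq:loss}, we get $\eps\le C\tau$, which is~\eqref{eq:leak}.

\smallskip\noindent{\it Step 2: a bound in $L^m$.} Fix a nonzero function $\varphi\in C_c^\infty(\R^N\setminus\overline{B_R})$ with $\varphi\ge0$. Then $L\varphi\le-c$ in $B_R$, and $L\varphi\le C$ everywhere. By~\eqref{eq:rate} and~\eqref{eq:leak}, $\int_{|x|>R}u^m(t)\le Ct^\sigma\le C$ for $t\le1/4$. Hence~\eqref{eq:test} gives
\[
\frac d{dt}\int u(t)\,\varphi\ge c\int u^m(t)-C\quad\text{for }0<t\le1/4 .
\]
Since $0\le\int u(t)\varphi\le Ct$ and $\int u^m(t)$ is nonincreasing, we deduce that
\[
\tau\int u^m(\tau)\le\int_0^\tau\!\!\int u^m\le C\tau .
\]
Thus $u(\tau)$ is bounded in $L^m$ as $\tau\to0$.

\smallskip\noindent{\it Step 3: the initial datum.} Choose $\tau_n\to0$ such that $u(\tau_n)\rightharpoonup f$ weakly in $L^m$. By~\eqref{eq:leak}, the nonnegative function $f\in L^m$ is supported in $\overline{B_R}$. Fix $k>0$ and put $g_n:=\min(u(\tau_n),k)\,\one_{B_R}$. Step 2 and~\eqref{eq:leak} give
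\[
\|u(\tau_n)-g_n\|_1\le Ck^{1-m}+C\tau_n .
\]
Along a subsequence, $g_n$ converges weakly-$*$ to some $g$, and $\|f-g\|_1\le Ck^{1-m}$. For $t>0$, the $L^1$ contraction property then yields
\[
\|u(\tau_n+t)-S_tf\|_1\le\|S_tg_n-S_tg\|_1+Ck^{1-m}+C\tau_n .
\]
We let $n\to+\infty$, using Lemma~\ref{lem:weak}, and then $k\to+\infty$. We obtain $u(t)=S_tf$, and the theorem is proved.
\end{proof}

\subsection{Large exponents: proof of Theorem~\ref{thm:large}}

For a smooth bounded open set $\Omega$, let $T_\Omega$ be its torsion function, defined by $LT_\Omega=1$ in $\Omega$ and $T_\Omega=0$ outside $\Omega$. We use two known facts. If $B$ is the centred ball of measure $1$, then $T_B(0)=T_*$, see~\cite{Get}. In general, $\|T_\Omega\|_\infty\le T_*|\Omega|^{2s/N}$, see~\cite{BLM,FV}. The combination of Green functions with the B\'enilan--Crandall inequality is in the spirit of~\cite{BV2}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
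{\it Upper bound.} Let $u$ be a solution of mass $1$, let $H:=\|u(1)\|_\infty$, and let $0<\delta<1$. The compact set $\{u(1)^m\ge\delta H^m\}$ has measure at most $\delta^{-1/m}/H$. It is thus contained in a smooth bounded open set $\Omega$ with $|\Omega|\le\delta^{-2/m}/H$. By (P3), $L(u(1)^m)\le H/(m-1)$. The maximum principle for $L$ in $\Omega$ gives
\[
u(1)^m-\delta H^m\le\frac{H}{m-1}\,T_\Omega .
\]
We evaluate this at a maximum point of $u(1)$. Since $1/\alpha=m-1+2s/N$, we get
\[
H^{1/\alpha}\le\frac{T_*\,\delta^{-4s/(Nm)}}{(1-\delta)(m-1)} .
\]
The same bound holds for $K_\infty^{1/\alpha}$. Letting $m\to+\infty$ and then $\delta\to0$, we obtain $\limsup mK_\infty^{1/\alpha}\le T_*$.

\smallskip\noindent{\it Lower bound.} Let $u(t):=S_t\one_B$ and $K:=\sup_{t>0}t\,\|u(t)\|_\infty^{1/\alpha}$. By scaling, $K^\alpha\le K_\infty$ is the best constant among multiples of indicator functions of balls. It suffices to prove that $\liminf mK\ge T_*$. Note that $\|u(t)\|_\infty\le\min\big(1,(K/t)^\alpha\big)$.

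Take $\psi\in C_c^\infty(B)$ with $\psi\ge0$ and $\int\psi=1$. Let $\varphi\in H^s$ solve $L\varphi=\psi$ in $B$, with $\varphi=0$ outside $B$. Then $\varphi\ge0$ and $\int\varphi=\int\psi\,T_B$. Moreover, $L\varphi\le\psi$ weakly in the whole of $\R^N$, because $\varphi$ is a nonnegative solution extended by zero. Testing~\eqref{eq:PDE} with $\varphi$, we find
\[
\big(1-\|u(t)\|_\infty\big)\int\varphi\le\int\varphi-\int u(t)\,\varphi\le\int_0^t\|u(t')\|_\infty^m\,dt' .
\]
We let $\psi$ concentrate at the origin, and we take $t=Ke^y$ with $y>0$. This gives
\[
T_*\,\big(1-e^{-\alpha y}\big)\le K\big(1+y\,e^{|1-\alpha m|\,y}\big).
\]
Choose $y=\sqrt m$, and recall that $1-\alpha m=(2s-N)\beta=O(1/m)$. As $m\to+\infty$, the left-hand side is equivalent to $T_*/\sqrt m$, and the right-hand side to $K\sqrt m$. Hence $\liminf mK\ge T_*$.
\end{proof}

\subsection{Fragmented data: proof of Theorem~\ref{thm:frag}}

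\begin{proof}[Proof of Theorem~\ref{thm:frag}]
Let $f$ and $c_0$ be given by Theorem~\ref{thm:rev}. For $A\ge1$, let $\mathcal B_A$ be the centred ball of measure $1/A$, and set $v_A(t):=S_t(A\one_{\mathcal B_A})$. By~\eqref{eq:scaling}, $v_A(t,x)=A\,v_1(A^{1/\alpha}t,A^{1/N}x)$, and $U$ is invariant under the same transformation. For every $t>0$, Theorem~\ref{thm:Vaz} then gives
\[
\|v_A(t)-U(t)\|_1=\|v_1(A^{1/\alpha}t)-U(A^{1/\alpha}t)\|_1\to0\quad\text{as }A\to+\infty .
\]
By Lemma~\ref{lem:stab}, we can fix $A>\max(1,\|f\|_\infty)$ such that
\begin{equation}\label{eq:block}
\int_{B_r}v_A(1)\le\int_{B_r}U(1)+\frac{c_0}3\,\mu(r)\quad\text{for all }r>0 .
\end{equation}

Next, we tile $\R^N$ by cubes of side $1/n$. Inside each cube $Q$ with $\int_Qf>0$, we place the concentric open cube of measure $A^{-1}\int_Qf<|Q|$. Let $E_n$ be the union of these finitely many cubes. Then $|E_n|=1/A$, so that $E_n^*=\mathcal B_A$. The functions $A\one_{E_n}$ are uniformly bounded, are supported in a fixed ball, and have the same integral as $f$ on each cube of the tiling. They therefore converge to $f$ weakly-$*$. By Lemmas~\ref{lem:weak} and~\ref{lem:stab}, we can fix $n$ such that
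\begin{equation}\label{eq:frag}
\int_{B_r}S_1(A\one_{E_n})\ge\int_{B_r}S_1f-\frac{c_0}3\,\mu(r)\quad\text{for all }r>0 .
\end{equation}
Combining~\eqref{eq:rev}, \eqref{eq:block} and~\eqref{eq:frag}, we get
\[
\int_{B_r}\Big(S_1(A\one_{E_n})-S_1(A\one_{E_n^*})\Big)\ge\frac{c_0}3\,\mu(r)\quad\text{for all }r>0 .
\]
The function $S_1(A\one_{E_n^*})$ is radially nonincreasing by (P4), so~\eqref{eq:imply} gives the strict inequalities between the norms. Also, the integral of a nonnegative function over $B_r$ does not exceed that of its rearrangement. Since $S_1(A\one_G)=A\,S_{A^{m-1}}\one_G$ for every bounded measurable set $G$, the theorem holds with $E=E_n$ and $T=A^{m-1}$. Finally, dilating $E$ by a factor $\ell$ multiplies this time by $\ell^{2s}$, which gives any prescribed $T>0$.
\end{proof}

\end{document}
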